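\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defi*}{Definition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\partial}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Geometric limits of knot complements by annulus twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Purcell and Souto that
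hyperbolic knot complements in $\BS^3$ approximate, in the geometric
topology, every one-ended hyperbolic 3--manifold that embeds in $\BS^3$
and has finitely generated fundamental group. The approximating knots
are obtained by twisting along annuli, and their geometry is controlled
by Thurston's classical Dehn filling theorem.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the possible shapes of large balls in hyperbolic knot
complements. Knots and links lie in $\BS^3$ unless we say otherwise.
A hyperbolic 3--manifold is a geometric limit of knot complements when
each of its compact subsets can be found, with arbitrarily small
distortion, inside the complement of a hyperbolic knot. Our purpose is
to give a simpler proof of the following result
\cite[Theorem 1.1]{PS}.

\begin{thm}[Purcell--Souto]\label{thm:main}
Suppose that the complete hyperbolic 3--manifold $N$ has exactly one
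topological end, that $\pi_1(N)$ is finitely generated, and that $N$ is
homeomorphic to a submanifold of $\BS^3$. Then some sequence of
hyperbolic knot complements in $\BS^3$ converges geometrically to $N$.
\end{thm}

The case $N=\BH^3$ shows that knot complements can have points of
arbitrarily large injectivity radius.

The proof in \cite{PS} is the only earlier one that we know. It begins
by using the strong density theorem and the circle packings of Brooks
\cite{Brooks} to approximate $N$ by convex cores of maximal cusps that
embed in $\BS^3$. We keep this step, and include its proof. Most of the
work in \cite{PS} comes afterwards. The maximal cusps are replaced by
manifolds with a degenerate end, these by manifolds with a prescribed
parabolic curve, and these by complements of carefully built links, which
are finally filled. That part uses the ending lamination and covering
theorems, the compactness theorems of Thurston and of Kim, Lecuire and
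Ohshika, the identification of unrealized laminations with ending
laminations, a study of annuli in a compression body, and the
quantitative filling theorem of Hodgson and Kerckhoff.

We replace that entire part by one observation. Let the convex core of
the maximal cusp be $X=\overline X\setminus P$, where
$\overline X\subset\BS^3$ and $P$ is a pants decomposition of
$\D\overline X$. Push a parallel copy $P'$ of $P$ out of $\overline X$.
For a suitable knot $K$ outside $\overline X$, the complement of
$P\cup P'\cup K$ is hyperbolic, and it contains $X$ isometrically because
thrice-punctured spheres are rigid. Now $P$ and $P'$ cobound annuli.
Twisting $K$ repeatedly along these annuli amounts to performing longer
and longer Dehn fillings on all components of $P\cup P'$. The complements
of the twisted knots therefore converge to a manifold containing $X$.

Degenerate ends thus enter only through the strong density theorem, which
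we quote for the same purpose as \cite{PS}. When $N$ is convex cocompact,
or is $\BH^3$, that theorem is not needed either.

Two later papers are close to this one. Kent and Purcell \cite{KP},
adapting a construction of Brock and Dunfield \cite{BD}, build link
complements by gluing convex cores of maximal cusps to pieces supplied by
a theorem of Myers. Our gluing is of the same kind. They then fill the
extra cusps along meridians, which they must first make long by
pseudo-Anosov iteration and the bounded image theorem, as in \cite{Kent}.
The parallel copy $P'$ makes such estimates unnecessary. Fuchs, Purcell
and Stewart \cite{FPS} use circle packings to construct explicit knots
whose complements converge to a geometrically finite $N$, but their knots
lie in the double of the compactification of $N$, which in general is not
$\BS^3$. Twisting along an annulus is a familiar operation, used for
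instance by Osoinach \cite{Osoinach}. Transferring geometry from a link
to knots by long fillings is also familiar; see \cite{Leininger,PS}. Our
contribution is the use of annulus twists to remove the cusps along $P$.

\medskip
\noindent{\bf Organization and overview.}
Section \ref{sec:prelim} states the results that we quote. In section
\ref{sec:proof} we deduce Theorem \ref{thm:main} from two propositions.
The first, the circle packing step, is proved in section
\ref{sec:cusps}. The second, which produces the knots, is proved in
section \ref{sec:knots}.

\section{Background on hyperbolic 3--manifolds}\label{sec:prelim}

Hyperbolic 3--manifolds are connected, orientable and complete. Since
homeomorphic 3--manifolds are diffeomorphic, all embeddings into $\BS^3$
are taken to be smooth.

\subsection{Geometric limits}
A \emph{$(1+\epsilon)$--embedding} of a compact set $C\subset M$ into $M'$
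is an embedding of a neighborhood of $C$ that stretches or shrinks
lengths of paths by a factor of at most $1+\epsilon$. Pointed hyperbolic
manifolds $(M_i,p_i)$ \emph{converge geometrically} to $(M,p)$ if, for
each compact $C\ni p$ and each $\epsilon>0$, there are
$(1+\epsilon)$--embeddings $(C,p)\to(M_i,p_i)$ for all large $i$. Using
distances instead of lengths gives the same notion, as one sees by
enlarging $C$.

For brevity, call $M$ a \emph{knot limit} if it is a geometric limit of
hyperbolic knot complements for some choice of base points. Composing
embeddings and exhausting $M$ by balls gives the following.

\begin{lem}\label{lem:diagonal}
If every compact subset of a hyperbolic 3--manifold $M$ has, for every
$\epsilon>0$, a $(1+\epsilon)$--embedding into some knot limit, then $M$
is a knot limit. In particular, geometric limits of knot limits are knot
limits.\qed
\end{lem}

We need Thurston's Dehn filling theorem only in its original, qualitative
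form \cite[Theorem 5.8.2]{Thurston}, \cite[Sections E.5--E.6]{BP}.

\begin{named}{Dehn filling theorem}
Fix some of the cusps of a finite volume hyperbolic 3--manifold $M$, and
let $M_1,M_2,\dots$ be Dehn fillings of these cusps such that on each
cusp the slopes used are pairwise distinct. Then $M_n$ is hyperbolic for
large $n$, and $M_n$ converges geometrically to $M$.
\end{named}

\subsection{Density}
For $M=\BH^3/\Gamma$, let $\Omega\subset\D_\infty\BH^3$ be the domain of
discontinuity of $\Gamma$. The surface $\Omega/\Gamma$ is the
\emph{conformal boundary} of $M$, and $M$ is \emph{convex cocompact} if
$(\BH^3\cup\Omega)/\Gamma$ is compact. In that case the ends of $M$
correspond to the components of $\Omega/\Gamma$.

\begin{named}{Strong density theorem}
Let $M$ be a hyperbolic 3--manifold whose fundamental group is finitely
generated, is non-abelian, and contains no $\BZ^2$. Then $M$ is a
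geometric limit of convex cocompact manifolds homeomorphic to $M$.
\end{named}

\begin{rem}
The published statements are as follows. The manifold $M$ is a strong,
that is, simultaneously algebraic and geometric, limit of geometrically
finite manifolds \cite[Corollary 12.3]{NS}; see also \cite{Ohshika}.
These can be taken without rank one cusps \cite[Section 5]{BBES}, and so
in our case convex cocompact. They are eventually homeomorphic to $M$ for
a standard reason. By tameness \cite{Agol,CG}, $M$ is homeomorphic to the
interior of a compact core. Strong convergence embeds this core as a
compact core of all but finitely many approximants, and compact cores are
unique up to homeomorphism \cite{MMS}.
\end{rem}

\subsection{Circle packings}
Let $M=\BH^3/\Gamma$ be convex cocompact. A \emph{circle packing} for $M$
is a $\Gamma$--invariant family of closed round disks in $\Omega$, with
disjoint interiors and finitely many orbits, whose tangency graph
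descends to the 1--skeleton of a triangulation of $\Omega/\Gamma$. Each
component of the complement of the disks in $\Omega$ is a curvilinear
triangle bounded by three mutually tangent disks, called an
\emph{interstice}.

We use the ball model of $\BH^3$, with its center as base point, and
measure diameters in $\D_\infty\BH^3$ with the round metric. The next
result is due to Brooks \cite{Brooks}. For this formulation, including
the bound on diameters, see \cite[Theorem 2.14 and Corollary 2.11]{FPS}.

\begin{named}{Brooks' theorem}
Every non-compact convex cocompact manifold $\BH^3/\Gamma$ is the pointed
geometric limit of convex cocompact manifolds $\BH^3/\Gamma_i$
homeomorphic to it, where $\BH^3/\Gamma_i$ has a circle packing whose
disks and interstices have diameter at most $1/i$.
\end{named}

\subsection{Maximal cusps}
Let $V$ be a compact connected orientable 3--manifold, and let $T$ be the
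union of the tori in $\D V$. Suppose that $\D V\setminus T$ is non-empty
and that $P$ is a \emph{pants decomposition} of it, meaning a union of
disjoint simple closed curves whose complementary components are
thrice-punctured spheres.

\begin{defi*}
A \emph{block} is a manifold $V\setminus(P\cup T)$ as above, equipped
with a complete finite volume hyperbolic metric with totally geodesic
boundary.
\end{defi*}

In other words, a block is the 3--dimensional convex core of a maximal
cusp. The double of a block along its boundary is a finite volume
hyperbolic manifold. Hence the boundary components of a block are
complete thrice-punctured spheres of finite area, the ends along $T$ are
rank two cusps, and the end along each curve of $P$ has a neighborhood
isometric to
\begin{equation}\label{eq:end}
(\BR/\BZ)\times[0,w]\times[h,\infty),\qquad
ds^2=\frac{dx^2+dy^2+dt^2}{t^2},
\end{equation}
for some $w,h>0$.

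A compact orientable 3--manifold is \emph{simple} if it is irreducible
and boundary-irreducible, and all of its properly embedded incompressible
annuli and tori are boundary parallel.

\begin{named}{Hyperbolization theorem}
Let $V$, $T$ and $P$ be as above. If $V$ is simple, then
$V\setminus(P\cup T)$ has a metric making it a block.
\end{named}

This is a special case of Thurston's theorem for pared manifolds
\cite{Morgan,Kapovich}. That theorem gives a geometrically finite
structure whose parabolic locus consists of $T$ and a neighborhood of
$P$. Its convex core is bounded by thrice-punctured spheres, which are
necessarily totally geodesic.

Simple manifolds are provided by the main result of \cite{Myers}.

\begin{named}{Myers' theorem}
Every compact connected orientable 3--manifold with no spheres in its
boundary contains in its interior a knot whose exterior is simple.
\end{named}

\section{Proof of the main theorem}\label{sec:proof}

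We say that a block \emph{lies in $\BS^3$} if it has the form
$X=\overline X\setminus P$, where $\overline X$ is a compact submanifold
of $\BS^3$ whose boundary is connected and of genus at least two. The
next two sections establish the following.

\begin{named}{Proposition \ref{prop:blocks}}
Let $N$ be a one-ended convex cocompact hyperbolic 3--manifold that
embeds in $\BS^3$. For every $\epsilon>0$, every compact $C\subset N$ has
a $(1+\epsilon)$--embedding into the interior of a block lying in
$\BS^3$.
\end{named}

\begin{named}{Proposition \ref{prop:knots}}
Every block lying in $\BS^3$ embeds isometrically in a hyperbolic link
complement that is a knot limit.
\end{named}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\pi_1(N)$ is non-abelian and contains no $\BZ^2$. By
the strong density theorem and Lemma \ref{lem:diagonal}, we may take $N$
to be convex cocompact. The two propositions then give a
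$(1+\epsilon)$--embedding of any compact subset of $N$ into a knot limit,
for any $\epsilon>0$. By Lemma \ref{lem:diagonal}, $N$ is a knot limit.

Two easy cases remain, and we treat them as in \cite{PS}. If $\pi_1(N)$
contains $\BZ^2$, then the only end of $N$ is a rank two cusp. Removing
it leaves a compact submanifold of $\BS^3$ that is bounded by a torus and
is not a solid torus. By Alexander's theorem the other side of the torus
is a solid torus. So $N$ is itself a knot complement, and a constant
sequence will do.

Otherwise $\pi_1(N)$ is trivial or infinite cyclic. Given a compact
$C\subset N$, choose four disjoint closed round disks in the conformal
boundary, so small that the half-spaces over them miss $C$. Remove these
half-spaces and glue the four resulting planes isometrically in pairs,
keeping the manifold orientable. By Klein's combination theorem
\cite{Maskit} the result is a complete hyperbolic manifold. It is an open
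handlebody of genus two or three, and hence a knot limit by the first
case. It contains a neighborhood of $C$, so Lemma \ref{lem:diagonal}
applies once more.
\end{proof}

\section{Approximating by maximal cusps}\label{sec:cusps}

The construction in this section is that of Purcell and Souto
\cite[Lemma 4.2]{PS}, who follow Brooks \cite{Brooks}.

\begin{prop}\label{prop:blocks}
Let $N$ be a one-ended convex cocompact hyperbolic 3--manifold that
embeds in $\BS^3$. For every $\epsilon>0$, every compact $C\subset N$ has
a $(1+\epsilon)$--embedding into the interior of a block lying in
$\BS^3$.
\end{prop}

\begin{proof}
By Brooks' theorem there is $R>0$ such that, for all large $i$, the set
$C$ has a $(1+\epsilon)$--embedding into the open ball of radius $R$
about the base point of $N_i=\BH^3/\Gamma_i$. Here $N_i$ is homeomorphic
to $N$ and has a circle packing whose disks and interstices have diameter
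at most $1/i$. Fix $i$ so large that the half-space over any round disk
of diameter at most $3/i$ misses the ball of radius $R$ about the center
of $\BH^3$. Write $\Gamma=\Gamma_i$, and let $\Omega$ be its domain of
discontinuity.

\medskip
\noindent{\bf Step 1: cutting.}
Call the disks of the packing \emph{black}. The circle through the three
vertices of an interstice is orthogonal to the three adjacent black
circles. It bounds a disk containing the interstice, which we call
\emph{red}. A black disk, viewed as a hyperbolic plane, is the union of
the ideal polygon spanned by its tangency points and one lune along each
side of that polygon. A red disk is the union of its interstice and the
three adjoining lunes. Consequently:
\begin{itemize}
\item red disks have diameter at most $3/i$;
\item disks of the same color have disjoint interiors, and the interior
of a red disk meets only the three adjacent black disks;
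\item the interiors of the disks cover all of $\Omega$ except the
tangency points, each of which lies on two black and two red circles.
\end{itemize}

The half-spaces over the black and red disks form a locally finite family
in $\BH^3\cup\Omega$, since $\Gamma$ acts there freely and properly
discontinuously. Removing their interiors from $\BH^3$ leaves a
$\Gamma$--invariant convex polyhedron. Its quotient $Q\subset N_i$
contains the ball of radius $R$ about the base point. The faces of $Q$
are finitely many black ideal polygons and red ideal triangles, and along
each edge a black face meets a red one at a right angle.

Place a tangency point at infinity in the upper half-space model. The
four circles through it become lines bounding a rectangle, with opposite
sides of equal color. Every other disk lies in the strip between the two
lines of its color. So above some height the polyhedron is the vertical
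chimney over the rectangle. The space $(\BH^3\cup\Omega)/\Gamma$ is
compact, and the closure of $Q$ meets $\Omega/\Gamma$ only in the
tangency points. Cutting off one high chimney at each of these finitely
many points therefore leaves a compact connected manifold $Q_0\subset Q$.

The surface $\D Q_0$ consists of truncated black faces, truncated red
faces and rectangles. The black faces are now pairwise disjoint disks.
Each red face adjoins a black one, and each rectangle joins the black
faces of two tangent disks. As $N_i$ has one end, the tangency graph in
$\Omega/\Gamma$ is connected, and so $\D Q_0$ is connected.

\medskip
\noindent{\bf Step 2: doubling.}
Let $X$ and $\overline X$ be the doubles of $Q$ and $Q_0$ along their
black faces. Because of the right angles, $X$ is hyperbolic with totally
geodesic boundary. Each boundary component is the double of a red ideal
triangle, hence a thrice-punctured sphere. Each chimney doubles to an end
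of the form \eqref{eq:end}, so $X$ is complete and has finite volume.

The rectangles double to annuli in $\D\overline X$. Their cores form a
pants decomposition $P$, and $X$ is homeomorphic to
$\overline X\setminus P$. The surface $\D\overline X$ is connected, being
the double of the connected surface obtained from $\D Q_0$ by removing
the black disks. Thus $X$ is a block, and $C$ has a
$(1+\epsilon)$--embedding into its interior.

\medskip
\noindent{\bf Step 3: embedding $\overline X$ in $\BS^3$.}
Since $N_i$ embeds in $\BS^3$, we can place $Q_0$ in $\BR^3$, strictly
above a horizontal plane $\Pi$. The complement of $Q_0$ in the region
above $\Pi$ is connected, because $\D Q_0$ is. In this complement, join
each black face to $\Pi$ by a solid tube, choosing the tubes to be
disjoint. The union of $Q_0$ and the tubes is a copy of $Q_0$ that meets
$\Pi$ exactly in its black faces. Together with its mirror image in
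$\Pi$, it forms a copy of $\overline X$.
\end{proof}

\section{Constructing the knots}\label{sec:knots}

\begin{prop}\label{prop:knots}
Every block lying in $\BS^3$ embeds isometrically in a hyperbolic link
complement that is a knot limit.
\end{prop}

\begin{proof}
Let $X=\overline X\setminus P$ be the block, and let $W$ be the closure
of $\BS^3\setminus\overline X$. Since $\D\overline X$ is connected, so is
$W$. In a collar $\D W\times[0,2]$ of $\D W=\D W\times\{0\}$ in $W$, set
$$A=P\times[0,1],\qquad P'=P\times\{1\}.$$
Thus $A$ is a union of disjoint annuli, and $\D A=P\cup P'$.

\medskip
\noindent{\bf Step 1: the link.}
Remove a thin open tubular neighborhood of $P'$ from $W$. What remains is
connected and has no boundary spheres, so by Myers' theorem it contains a
knot $K$ with simple exterior. Note that $K$ is allowed to cross $A$. By
the hyperbolization theorem,
$$Y=W\setminus(P\cup P'\cup K)$$
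has a metric making it a block. Let $L=P\cup P'\cup K$. Then
$\BS^3\setminus L$ is the union of $X$ and $Y$ along the thrice-punctured
spheres $\D\overline X\setminus P$.

Every homeomorphism between complete thrice-punctured spheres of finite
area is isotopic to an isometry. We may therefore glue $X$ to $Y$ by
isometries without changing the topological type of the result; compare
\cite{Adams}. This gives a finite volume hyperbolic metric on
$\BS^3\setminus L$ in which $X$ is isometrically embedded.

To see that the metric is complete, consider the ends of $X$ and of $Y$
along a curve of $P$, both written in the form \eqref{eq:end}. In either
one, a closed horocycle in the boundary at height $t$ has length $1/t$.
Hence the gluing isometries preserve $t$, and above a common height the
two ends fit together to form a rank two cusp. The other ends of
$\BS^3\setminus L$ are rank two cusps of $Y$. So the metric is complete.

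\medskip
\noindent{\bf Step 2: twisting.}
Let $E$ be the complement in $\BS^3$ of an open tubular neighborhood of
$P\cup P'$, chosen so that $K$ lies in the interior of $E$ and $A\cap E$
consists of properly embedded annuli. Each torus of $\D E$ meets $A$ in
exactly one curve $\lambda$, which crosses the meridian $\mu$ of that
torus once.

Choose disjoint product neighborhoods $(\BR/\BZ)\times[0,1]\times[0,1]$
of these annuli in $E$, the last coordinate being the transverse one. Let
$\tau\colon E\to E$ be the homeomorphism given on each of them by
$$\tau(\theta,s,u)=(\theta+u,s,u),$$
and by the identity elsewhere. On every torus of $\D E$ it is a Dehn
twist about $\lambda$, so
$$\tau^n(\mu)=\mu\pm n\lambda .$$

Let $M_n$ be obtained from $\BS^3\setminus L$ by filling each cusp of
$P\cup P'$ along the slope $\tau^n(\mu)$, leaving the cusp of $K$
unfilled. The homeomorphism $\tau^{-n}$ of $E$ takes all the filling
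slopes to meridians. It therefore extends over the filling solid tori to
give a homeomorphism
$$M_n\longrightarrow\BS^3\setminus\tau^{-n}(K).$$
Thus $M_n$ is a knot complement. On each filled cusp the slopes
$\tau^n(\mu)$, $n\ge1$, are pairwise distinct. By the Dehn filling
theorem, $M_n$ is hyperbolic for large $n$ and converges geometrically to
$\BS^3\setminus L$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
For convex cocompact $N$, the hypothesis of a single end was used twice.
It allowed every black face to be joined to the mirror $\Pi$, and it made
$W$ connected, so that one knot $K$ was enough. The hypothesis cannot be
dropped: no manifold with two convex cocompact ends is a knot limit
\cite[Theorem 1.3]{PS}.
\end{rem}

\end{document}
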